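\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introhomotopy}{Theorem~\ref{thm:homotopy}}
\newtheorem*{introsimplicial}{Theorem~\ref{thm:simplicial}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\trop}{\mathrm{trop}}

\title[Tropical abelian surfaces with level structure]{The homotopy type of tropical moduli of abelian surfaces with level structure: a short proof}
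\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assaf, Brandt, Bruce, Chan, and Vlad proved that, for $m\ge 3$, the link of the tropical moduli space $A_2[m]^\trop$ is homotopy equivalent to an explicit wedge of closed orientable surfaces and circles. We give a short elementary proof. In the level $m$ congruence subgroup, the stabilizer of every vertex of the symplectic Tits building acts on the adjacent edges through the same group $\SL_2(\Z)[m]$. This identifies the surfaces and shows that the graph along which they are glued is regular, so that only primitive vectors modulo $m$ remain to be counted. We also recover the description of the link as a finite simplicial complex for $m\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Assaf, Brandt, Bruce, Chan, and Vlad \cite{level} that determines the homotopy type of the link $LA_2[m]^\trop$. This space is the boundary complex of a toroidal compactification of $\cA_2[m]$, the moduli space of principally polarized abelian surfaces with level $m$ structure. Its definition is recalled in Section~\ref{subsec:def}.

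Let $\Gamma[m]\subset\Sp_4(\Z)$ be the principal congruence subgroup of level $m$. The symplectic Tits building $\cT$ is the incidence graph of lines and isotropic planes in $\Z^4$, and we put $G_m=\cT/\Gamma[m]$. Write $\Sigma_h$ for the closed orientable surface of genus $h$. For $m\ge3$, set
\[
c_m=\frac{m^2}{2}\prod_{p\mid m}(1-p^{-2}),\qquad
\pi_m=\frac{m^4}{2}\prod_{p\mid m}(1-p^{-4}),\qquad
h_m=1+\frac{(m-6)\,c_m}{12},
\]
where $p$ runs over primes. The following is \cite[Theorem 5.10]{level}, where $c_m$ is called $c_{1,m}$.

\begin{introhomotopy}
Let $m\ge3$. The graph $G_m$ has first Betti number $\beta_1(G_m)=\pi_m(c_m-2)+1$, and
\[
LA_2[m]^\trop\;\simeq\;\Bigg(\bigvee_{i=1}^{\pi_m}\Sigma_{h_m}\Bigg)\vee\Bigg(\bigvee_{j=1}^{\beta_1(G_m)}S^1\Bigg).
\]
\end{introhomotopy}

The proof in \cite{level} passes through a finite model of the link over $\Z/m\Z$. Constructing that model uses Witt's extension theorem over $\Z$ and $\Z/m\Z$, the surjectivity of $\Sp_{2g}(\Z)\to\Sp_{2g}(\Z/m\Z)$ \cite{NS}, and a Levi decomposition. A second finite model is constructed for the modular curve $X(m)$, its copies are located inside the first, and these copies are counted using an enumeration of the isotropic planes of $(\Z/m\Z)^4$ from \cite{ABBCV}.

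We stay over $\Z$ and need neither model. The edges of $\cT$ at a plane $P$ are the lines in $P$, and the edges at a line $\ell$ are the lines in $\ell^\perp/\ell$. Both lattices have rank two, and in both cases the stabilizer in $\Gamma[m]$ acts through $\SL_2(\Z)[m]$. The case of a plane shows that each orbit of planes contributes one copy of $X(m)$. The two cases together show that the bipartite graph $G_m$ is regular, so it has equally many vertices on its two sides. The number of surfaces is therefore the number of orbits of lines, and planes never have to be classified.

Orbits of lines are determined by two short lemmas of linear algebra. The same lemmas give the finite model \cite[Theorem 4.5]{level} as a by-product.

\begin{introsimplicial}
For $m\ge2$, reduction modulo $m$ identifies $LA_2[m]^\trop$ with the simplicial complex $\Delta_2[m]$ of Definition~\ref{def:Delta}, whose vertices are the primitive vectors of $(\Z/m\Z)^4$ up to sign.
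\end{introsimplicial}

The proofs of these two theorems quote only the classical description of the fan that defines $A_2[m]^\trop$, the classification of surfaces, and two facts from \cite[Chapter 0]{Hatcher}.

The simplification lies in the route, and the individual ingredients are known. The picture of surfaces glued along $G_m$, and the argument that $\cT$ is connected, are taken from \cite{level}. The appearance of a tessellation of $X(m)$ in the boundary of $\cA_2[m]$ goes back to Igusa \cite{Igusa}, and Hoffman--Weintraub \cite{HW} computed the cohomology of that boundary. Lemma~\ref{lem:frames} is the top rank case of \cite[Lemma 4.3]{level}; we prove it by the symplectic Gram--Schmidt process. Proposition~\ref{prop:lines} and Lemma~\ref{lem:stab} are standard facts about cusps; compare \cite[Section 3.8]{DS} and \cite[Section 4]{ABBCV}. The triangulated surface of Lemma~\ref{lem:surface} is the Farey map modulo $m$ of \cite{IS,SS}, and we find its genus from the vertex degree as in \cite{SS}. We orient it using Conway's superbases \cite{Conway}. All of the statements we use from this list are proved below.

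\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} presents the link as a quotient by $\Gamma[m]$ and counts orbits of lines. Section~\ref{sec:homotopy} proves the main theorem. Section~\ref{sec:simplicial}, on which that proof does not depend, derives the finite model.

\section{Preliminaries}\label{sec:prelim}

Let $J$ be the standard symplectic form on $\Z^{2g}$, with symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$ satisfying $J(e_i,f_j)=\delta_{ij}$. Let $\Sp_{2g}(\Z)[m]$ be the normal subgroup of matrices congruent to the identity modulo $m$. It is $\SL_2(\Z)[m]$ for $g=1$ and $\Gamma[m]$ for $g=2$.

A \emph{line} in a lattice is a direct summand of rank one. We write $[v]=\{\pm v\}$, and for primitive $v$ we identify $[v]$ with the line $\Z v$. A \emph{plane} in $\Z^4$ always means a direct summand of rank two on which $J$ vanishes. Thus $\cT$ has a vertex for each line and each plane of $\Z^4$, and an edge for each flag $\ell\subset P$. The vertices and edges of $G_m$ are their $\Gamma[m]$-orbits.

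\subsection{Definition of \texorpdfstring{$A_2[m]^\trop$}{A2[m] trop}}\label{subsec:def}

Let $W\subset\Z^4$ be zero, a line, or a plane. The positive semidefinite forms on $W_\R^\vee$ with rational kernel form a cone in $\Sym^2(W_\R)$. Let $\Sigma(W)$ be its perfect cone decomposition. This is a point or a ray if $W$ has rank $0$ or $1$. In rank $2$ it is the simplicial fan with maximal cones
\[
\R_{\ge0}\big\langle vv^t,\;ww^t,\;(v+w)(v+w)^t\big\rangle,\qquad (v,w)\text{ a basis of }W;
\]
see \cite{Namikawa}. The realization $|\Sigma(W)|$ has the weak topology with respect to its cones.

\begin{definition}[{\cite[Definition 2.3]{level}}]
The space $A_2[m]^\trop$ is the colimit of the spaces $|\Sigma(W)|$ along the maps $|\Sigma(W)|\to|\Sigma(W')|$ induced by the elements $\gamma\in\Gamma[m]$ with $\gamma W\subset W'$. Its \emph{link} is $LA_2[m]^\trop=(A_2[m]^\trop\setminus\{0\})/\R_{>0}$.
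\end{definition}

As in \cite[Sections 4 and 5]{level}, we have fixed the perfect cone decomposition. Other admissible decompositions define the same space \cite[Theorem 1.21]{ABBCV}.

For a lattice $P$ of rank two, the \emph{Farey complex} $F(P)$ has the lines of $P$ as its vertices. Each basis $(v,w)$ of $P$ gives an edge $\{[v],[w]\}$ and a triangle $\{[v],[w],[v+w]\}$. This edge lies in exactly two triangles, with third vertices $[v\pm w]$. If $P$ is a plane, then $F(P)$ is the link of $\Sigma(P)$.

Let $X=\bigcup_P F(P)$, the union being over all planes. Distinct planes share at most one line, so the subcomplexes $F(P)$ meet only in vertices. Every map in the colimit is induced by an isomorphism $W\to\gamma W$ followed by an inclusion. Gluing the links along the inclusions produces $X$, and gluing along the isomorphisms then gives
\begin{equation}\label{eq:quotient}
LA_2[m]^\trop=X/\Gamma[m].
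\end{equation}

\subsection{Frames and lines}

A \emph{frame} of $\Z^{2g}$ is an ordered basis of a rank $g$ direct summand on which $J$ vanishes. A frame of $\Z^2$ is just a primitive vector. If $v\in\Z^4$ is primitive, then $(v,w)$ is a frame exactly when $w$ lies in $v^\perp$ and has primitive image in $v^\perp/\Z v\cong\Z^2$. In particular, $v$ extends to a frame.

\begin{lemma}\label{lem:frames}
Let $g,m\ge1$. If two frames of $\Z^{2g}$ are congruent modulo $m$, then an element of $\Sp_{2g}(\Z)[m]$ carries one to the other.
\end{lemma}

\begin{proof}
Suppose first that the frames are $(e_1,\dots,e_g)$ and $(v_1,\dots,v_g)$. Since $J$ is unimodular and the $v_i$ are a basis of a summand, there are vectors $z_j$ with $J(v_i,z_j)=\delta_{ij}$. Put
\[
x_j=f_j+\sum_i\big(\delta_{ij}-J(v_i,f_j)\big)z_i,\qquad
y_j=x_j+\sum_{i<j}J(x_i,x_j)\,v_i.
\]
Then $J(v_i,y_j)=J(v_i,x_j)=\delta_{ij}$, and $J(y_i,y_j)=J(x_i,y_j)=0$ for $i<j$. The coefficients in the first sum are divisible by $m$, so $x_j\equiv f_j$. Hence so are those in the second, and $y_j\equiv f_j$. The map $e_i\mapsto v_i$, $f_i\mapsto y_i$ therefore lies in $\Sp_{2g}(\Z)[m]$.

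Taking $m=1$ shows that $\Sp_{2g}(\Z)$ is transitive on frames. The general case now follows by conjugation.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $m\ge2$.
\begin{enumerate}
\item If $n\ge2$ and $x\in\Z^n$ is nonzero modulo every prime dividing $m$, then $x$ is congruent modulo $m$ to a primitive vector.
\item Let $v,x\in\Z^4$ be linearly independent modulo every prime dividing $m$, with $v$ primitive and $J(v,x)\equiv0\pmod m$. Then there is a frame $(v,w)$ with $w\equiv x\pmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $x=du_1$, where $u_1,\dots,u_n$ is a basis of $\Z^n$. Then $\gcd(d,m)=1$, so $du_1+mu_2$ is primitive.

(2) Choose $z$ with $J(v,z)=1$. Replacing $x$ by $x-J(v,x)z$, we may assume that $x\in v^\perp$. Now apply (1) in $v^\perp/\Z v$ to find $w\in x+mv^\perp$ with primitive image.
\end{proof}

A vector in $(\Z/m\Z)^n$ is \emph{primitive} if it is nonzero modulo every prime dividing $m$.

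\begin{proposition}\label{prop:lines}
Let $m\ge2$ and $g\in\{1,2\}$. Reduction is a bijection from the $\Sp_{2g}(\Z)[m]$-orbits of lines in $\Z^{2g}$ to the primitive vectors of $(\Z/m\Z)^{2g}$ up to sign. For $m\ge3$, the number of orbits is $c_m$ if $g=1$ and $\pi_m$ if $g=2$.
\end{proposition}

\begin{proof}
Surjectivity is Lemma~\ref{lem:lift}(1). For injectivity, by Lemma~\ref{lem:frames} it suffices to extend congruent primitive vectors $v\equiv v'$ to congruent frames. For $g=1$ they are already frames. For $g=2$, choose a frame $(v,w)$ and apply Lemma~\ref{lem:lift}(2) to the pair $v',w$.

By the Chinese remainder theorem there are $m^{2g}\prod_{p\mid m}(1-p^{-2g})$ primitive vectors modulo $m$. When $m\ge3$, none equals its negative.
\end{proof}

\section{Homotopy type of the link}\label{sec:homotopy}

Throughout this section $m\ge3$. We describe one surface, then the graph $G_m$, and then glue.

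\subsection{The quotient of the Farey complex}

\begin{lemma}\label{lem:surface}
The quotient $S=F(\Z^2)/\SL_2(\Z)[m]$ is homeomorphic to $\Sigma_{h_m}$.
\end{lemma}

\begin{proof}
The three vertices of a triangle have distinct reductions modulo $m$, so each triangle embeds in $S$. Let $(v,w)$ be a basis of $\Z^2$. The link of $[v]$ in $F(\Z^2)$ is the infinite path
\[
\dots,\ [w-v],\ [w],\ [w+v],\ [w+2v],\ \dots.
\]
Since $v\not\equiv-v$, the stabilizer of $[v]$ in $\SL_2(\Z)[m]$ consists of the maps $v\mapsto v$, $w\mapsto w+kv$ with $m\mid k$. Hence the link of every vertex of $S$ is a cycle of length $m$. By Proposition~\ref{prop:lines} there are $c_m$ vertices, so $S$ is a closed surface with
\[
\chi(S)=c_m-\frac{mc_m}{2}+\frac{mc_m}{3}=2-2h_m.
\]
It is connected because $F(\Z^2)$ is connected, by the Euclidean algorithm.

To orient $S$, write each triangle of $F(\Z^2)$ as $\{[u],[v],[w]\}$ with $u+v+w=0$. These representatives are unique up to a common sign, and $\det(u,v)=\det(v,w)=\det(w,u)$. Choose the cyclic order that makes this determinant $1$, a rule invariant under $\SL_2(\Z)$. If $\det(u,v)=1$, the two triangles on the edge $\{[u],[v]\}$ are ordered as $(u,v,-u-v)$ and $(v,-u,u-v)$. They traverse that edge in opposite directions, as required.
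\end{proof}

\subsection{The quotient of the Tits building}

Attach a lattice $M_W\cong\Z^2$ to each vertex $W$ of $\cT$ by setting
\[
M_P=P\quad\text{for a plane }P,\qquad M_\ell=\ell^\perp/\ell\quad\text{for a line }\ell.
\]
In both cases, the edges of $\cT$ at $W$ correspond to the lines of $M_W$. Let $\Stab(W)$ denote the stabilizer of $W$ in $\Gamma[m]$.

\begin{lemma}\label{lem:stab}
For every vertex $W$ of $\cT$, the image of $\Stab(W)$ in $\GL(M_W)\cong\GL_2(\Z)$ is $\SL_2(\Z)[m]$.
\end{lemma}

\begin{proof}
Since $\Sp_4(\Z)$ is transitive on frames and normalizes $\Gamma[m]$, we may take $W=\langle e_1,e_2\rangle$ or $W=\langle e_1\rangle$. Then $M_W$ has basis $e_1,e_2$ or $e_2,f_2$, respectively. A matrix in the image is congruent to the identity and has determinant $\pm1$, so it has determinant $1$ because $m\ge3$. Conversely, $A\in\SL_2(\Z)[m]$ is induced in the two cases by
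\[
A\oplus(A^t)^{-1}\ \text{ on }\ \langle e_1,e_2\rangle\oplus\langle f_1,f_2\rangle,
\qquad
\mathrm{id}\oplus A\ \text{ on }\ \langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:graph}
The graph $G_m$ is connected, and every vertex has degree $c_m$. It has $\pi_m$ line vertices, $\pi_m$ plane vertices, and $\pi_mc_m$ edges.
\end{proposition}

\begin{proof}
The edges of $G_m$ at the orbit of $W$ are the $\Stab(W)$-orbits of lines in $M_W$. There are $c_m$ of these, by Lemma~\ref{lem:stab} and the case $g=1$ of Proposition~\ref{prop:lines}. By the case $g=2$ there are $\pi_m$ line vertices, and hence $\pi_mc_m$ edges. Counting the edges from their other ends gives $\pi_m$ plane vertices.

For any lines $\ell_1,\ell_2$, the summand $\ell_1^\perp\cap\ell_2^\perp$ has rank at least two, so it contains a line $\ell$. Each $\ell_i$ lies in a plane together with $\ell$, so $\ell_1$ and $\ell_2$ are joined by a path in $\cT$. Every plane contains a line, so $\cT$ and $G_m$ are connected.
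\end{proof}

\subsection{Gluing the surfaces}

The homotopy type of a CW complex is unchanged by collapsing a contractible subcomplex, and by changing attaching maps through a homotopy \cite[Propositions 0.17 and 0.18]{Hatcher}.

\begin{theorem}\label{thm:homotopy}
Let $m\ge3$. The graph $G_m$ has first Betti number $\beta_1(G_m)=\pi_m(c_m-2)+1$, and
\[
LA_2[m]^\trop\;\simeq\;\Bigg(\bigvee_{i=1}^{\pi_m}\Sigma_{h_m}\Bigg)\vee\Bigg(\bigvee_{j=1}^{\beta_1(G_m)}S^1\Bigg).
\]
\end{theorem}

\begin{proof}
The value of $\beta_1(G_m)$ follows from Proposition~\ref{prop:graph}.

The vertices of $\bigsqcup_PF(P)$ are the flags $\ell\subset P$, and $X$ is obtained by identifying flags with the same line. In \eqref{eq:quotient} we may divide by $\Gamma[m]$ before making these identifications. The quotient of $\bigsqcup_PF(P)$ has one component $F(P)/\Stab(P)$ for each of the $\pi_m$ plane vertices of $G_m$. By Lemmas~\ref{lem:stab} and~\ref{lem:surface}, each component is a copy of $\Sigma_{h_m}$. The vertices of these surfaces are the orbits of flags, that is, the edges of $G_m$. We obtain $LA_2[m]^\trop$ by identifying two of them whenever the corresponding edges have the same line vertex.

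Instead of making these identifications, add one new point for each line vertex of $G_m$, and join it by an interval to each surface vertex that belongs to it. Call the result $Y$. The intervals form disjoint stars, and collapsing each star gives $LA_2[m]^\trop$. Thus $Y\simeq LA_2[m]^\trop$.

Each surface in $Y$ is connected, so we may slide all the endpoints of intervals on it to a single point. This turns $Y$ into the graph $G_m$ with a copy of $\Sigma_{h_m}$ attached at each plane vertex. Collapsing a spanning tree of $G_m$ gives the stated wedge.
\end{proof}

The comparison isomorphism $W_0H^i_c(\cA_2[m];\Q)\cong\widetilde H^{i-1}(LA_2[m]^\trop;\Q)$ of \cite[Theorem 1.19]{ABBCV} now yields \cite[Theorem 5.12]{level}, which completed a computation of Oda and Schwermer \cite{OS}.

\begin{corollary}
For $m\ge3$, the space $W_0H^i_c(\cA_2[m];\Q)$ has dimension $1+mc_m\pi_m/6$ if $i=2$, has dimension $\pi_m$ if $i=3$, and vanishes otherwise.
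\end{corollary}

\begin{proof}
The wedge has Betti numbers $b_1=2h_m\pi_m+\pi_m(c_m-2)+1=1+mc_m\pi_m/6$ and $b_2=\pi_m$.
\end{proof}

\section{The simplicial complex structure}\label{sec:simplicial}

We now recover the finite model, for all $m\ge2$. An \emph{isotropic plane} in $(\Z/m\Z)^4$ is a free summand of rank two, with free complement, on which $J$ vanishes. Call an ordered basis of such a plane a \emph{frame modulo $m$}. Frames of $\Z^4$ reduce to frames modulo $m$. Conversely, every frame modulo $m$ lifts to a frame: lift the first vector by Lemma~\ref{lem:lift}(1) and the second by Lemma~\ref{lem:lift}(2). By Lemma~\ref{lem:frames}, its lifts form a single $\Gamma[m]$-orbit.

\begin{definition}\label{def:Delta}
The simplicial complex $\Delta_2[m]$ has a vertex $[a]$ for each primitive $a\in(\Z/m\Z)^4$ up to sign, and an edge $\{[a],[b]\}$ whenever $(a,b)$ is a frame modulo $m$. Its triangles are the triples $\{[a],[b],[c]\}$ of pairwise adjacent vertices with $\pm a\pm b\pm c=0$ for some choice of signs. Equivalently, they are the sets $\{[a],[b],[a+b]\}$ with $(a,b)$ a frame modulo $m$.
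\end{definition}

\begin{theorem}\label{thm:simplicial}
For $m\ge2$, the map $[v]\mapsto[v\bmod m]$ induces an isomorphism of simplicial complexes $LA_2[m]^\trop\cong\Delta_2[m]$.
\end{theorem}

\begin{proof}
Reduction defines a $\Gamma[m]$-invariant simplicial map $X\to\Delta_2[m]$. It is injective on each simplex, because the vectors of a frame are independent modulo every prime. It is surjective, because primitive vectors and frames lift. By \eqref{eq:quotient}, it remains to show that the simplices of $X$ mapping onto a given simplex $\sigma$ form one orbit. Indeed, the induced map $X/\Gamma[m]\to\Delta_2[m]$ is then a continuous bijection from a compact space, and it is linear on simplices.

For a vertex this is Proposition~\ref{prop:lines}. Otherwise, $\sigma$ is $\{[a],[b]\}$ or $\{[a],[b],[a+b]\}$ for a frame $(a,b)$ modulo $m$. A simplex mapping onto $\sigma$ contains an edge $\{[v],[w]\}$ with $(v,w)$ a frame lifting $(a,b)$. Its third vertex, if it has one, is $[v+w]$ or $[v-w]$. In the latter case $a-b=\pm(a+b)$, which forces $m=2$, and we may replace $w$ by $-w$. So the simplex is $\{[v],[w]\}$ or $\{[v],[w],[v+w]\}$ for some lift $(v,w)$ of $(a,b)$, and these lifts form one orbit.
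\end{proof}

\begin{remark}
For $m\ge3$, the graph $G_m$ is also described in \cite[Section 5.2]{level} by finite data. The vertices are the classes $[a]$ and the pairs $(\overline P,[\omega])$, where $\overline P\subset(\Z/m\Z)^4$ is an isotropic plane and $\omega$ generates $\bigwedge^2\overline P$. The edges record the incidences $a\in\overline P$. The two descriptions agree, as follows.

Map $\cT/\Gamma[m]$ to this graph by reduction, taking for $\omega$ the wedge of a basis of the plane. Every edge of the target comes from a frame $(a,b)$ modulo $m$ with $a\wedge b=\pm\omega$. This frame is unique up to signs and the moves $b\mapsto b+ka$. These operations lift to frames $(v,w)$ without changing the flag $\Z v\subset\Z v+\Z w$, so the map is bijective on edges. Every vertex of either graph has degree $c_m$, so it is also bijective on vertices.
\end{remark}

\end{document}
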